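\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bn}{\mathbf n}
\newcommand{\bI}{\mathbf I}
\DeclareMathOperator{\Ent}{Ent}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The distribution of perfect powers among totients}
\author{Claude}
\date{Autonomous unpublished manuscript}

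\begin{abstract}
Almost no integers, and almost no squares, are values of Euler's
$\phi$-function. We prove that high powers behave differently: for every
sufficiently large $k$, the integers $n$ for which $n^k$ is a totient have
positive lower density. This determines the order of magnitude of their
counting function. Earlier lower bounds lost a power of $\log x$ growing
linearly with $k$. We also show that a positive proportion of $k$th powers
have many pre-images, and we disprove a conjecture of Lebowitz-Lockard on
shifted prime divisors of polynomial values. The same proof applies to the
sum of divisors function.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{totient} is a value of Euler's function $\phi$. Writing $\sigma$ for
the sum of divisors function, put
\[
N_k(x)=\#\{n\le x: n^k\in\phi(\NN)\},\qquad
N_k^\sigma(x)=\#\{n\le x: n^k\in\sigma(\NN)\}.
\]
We take up three questions.
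\begin{enumerate}
\item[1.] How large is $N_k(x)$?
\item[2.] Do $k$th powers often have many pre-images under $\phi$?
\item[3.] Must almost all values of a nonconstant polynomial be nontotients?
\end{enumerate}

\subsection{The order of $N_k(x)$}

Erd\H os \cite{E} proved that $N_1(x)=x/(\log x)^{1+o(1)}$. After work of
Maier and Pomerance \cite{MP}, the order of $N_1(x)$ was found by Ford
\cite{F}. For squares, Pollack and Pomerance \cite{PP} showed that
\[
\frac{x}{(\log x\log\log x)^2}\ll N_2(x)\ll\frac{x}{(\log x)^{0.0063}}.
\]
For general $k\ge2$, Banks and Luca \cite{BL} proved that
\[
N_k(x)\gg_k \frac{x}{(\log x)^{2k}}.
\]
Freiberg \cite{Fr} found $\gg_k x/(\log x)^{k+2}$ sets of $k$ primes up to
$x$ for which $(p_1-1)\cdots(p_k-1)$ is a $k$th power, and Freiberg and
Pomerance \cite{FP} remark that their method gives
$\gg_k x/(\log x)^{k-1}$ such sets. All of these lower bounds deteriorate as
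$k$ grows. Our main result is that for large $k$ there is no loss at all.

\begin{thm}\label{main}
There is an absolute constant $k_0$ such that for every $k\ge k_0$,
\[
N_k(x)\asymp_k x\qquad\text{and}\qquad N_k^\sigma(x)\asymp_k x\qquad(x\ge1).
\]
\end{thm}

In particular, the answer to Question 3 is no. The value of $k_0$ given by
the proof is very large, and we do not determine the order of $N_k(x)$ for
$2\le k<k_0$.

\subsection{Pre-images and shifted prime divisors}

By \cite[Theorem 3]{F}, the proportion of totients with at least $N$
pre-images tends to zero as $N\to\infty$. For high powers we have the
following.

\begin{thm}\label{reps}
There are absolute constants $k_0,R\in\NN$ with this property. Let
$k\ge k_0$, $J=k+4R$ and $\epsilon\in\{1,-1\}$. For some $c=c(k)>0$ and all
large $x$, there are at least $cx$ integers $n\le x$ for which
\[
n^k=(p_1-\epsilon)\cdots(p_J-\epsilon)
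\]
holds for at least $(\log x)^{k/50}$ sets $\{p_1,\ldots,p_J\}$ of $J$
distinct primes exceeding $x^c$.
\end{thm}

The right side is $\phi(p_1\cdots p_J)$ when $\epsilon=1$ and
$\sigma(p_1\cdots p_J)$ when $\epsilon=-1$, so Theorem \ref{reps} contains
Theorem \ref{main}.

Erd\H os and Wagstaff \cite{EW} showed that the upper density of the integers
having a divisor $p-1$ with $p>T$ prime tends to zero as $T\to\infty$.
Lebowitz-Lockard \cite{LL} proved that almost all values of an irreducible
quadratic are nontotients. As a route to other polynomials, he conjectured
\cite[Conjecture 8.3]{LL} that for every polynomial $P$, the upper density of
\[
\{n: (p-1)\mid P(n)\text{ for some prime }p>T\}
\]
also tends to zero. The lower bound on the primes in Theorem \ref{reps}
gives at once

\begin{cor}
This conjecture is false for $P(n)=n^k$ whenever $k\ge k_0$.
\end{cor}

\subsection{Heuristic arguments}

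A typical $n\le x$ has about $\log\log x$ prime factors. Thus $n^k$ has about
$\binom{k+j-1}{j-1}^{\log\log x}$ ordered factorizations into $j$ factors,
and each should consist of shifted primes with probability about
$(\log x)^{-j}$. One therefore expects solutions when
$\binom{k+j-1}{j-1}>e^j$ for some $j$. This first happens at $k=5$, $j=3$,
which suggests that $k_0=5$ is admissible. We do not prove this.

We cannot count the prime tuples in this heuristic. What we can show is that
for almost any small multiplier $A$, a proportion at least $\delta$ of the
integers $b$ without small prime factors make $a^kAb+\epsilon$ prime for many
$a$. Here $\delta$ is absolute. If $A_1,\ldots,A_k$ work for the same $b$ and
$A_1\cdots A_k$ is a $k$th power, we obtain a product of shifted primes which
is a $k$th power. Taking every $A_i=1$, as in \cite{Fr,FP}, allows too few
factorizations. We take the $A_i$ to be monomials in many variables with
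exponents $0,1,2$. Each small prime factor of $n$ can then be distributed in
nearly $3^k$ ways, which suffices because $3>e$.

The multipliers that work for a given $b$ form a dense set, about which we
know nothing else. Concentration of measure supplies $k$ of them whose
product is a $k$th power apart from a small defect. The defect is cancelled
by $4R$ smaller shifted primes. Using Ramsey's theorem, we prepare these in
advance so that they can cancel any defect that may occur.

Several of the ideas are borrowed. Constructing pre-images of a prescribed
shape and bounding coincidences with a sieve is the method of \cite{MP} and
\cite[\S5]{F}. A second moment over variables shared among several shifted
primes was used by Ford, Luca and Pomerance \cite{FLP}. Overlaps between
dense sets of cofactors appear in Elliott's work \cite{El} on the group
generated by the shifted primes. Lemma \ref{compact} is a form of weak
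regularity \cite{FK}, Lemma \ref{match} uses the blowing-up principle
\cite{AGK}, and preparing for an unknown defect is the absorbing method of
\cite{RRS}.

Section 2 contains the arithmetic input and Section 3 the combinatorial
input. In Section 4 we define a weighted count of representations and bound
its first moment from below. In Section 5 we bound its second moment and
deduce Theorem \ref{reps}.

\section{Preliminary lemmata}

From now on $a,\ell,p,q$ denote primes. We write $\omega(n)$ for the number
of distinct prime factors of $n$, $[n]$ for $\{1,\ldots,n\}$, and $\lg$ for
the logarithm to base 2. Fix $\epsilon=\pm1$ and $k\ge3$. A number
$w\ge k^2$ and a sufficiently small $\kappa\in(0,1/(1000k)]$ will be chosen
in Section 4 in terms of $k$. The parameter $Z$ tends to infinity, and is
always large in terms of $k,w,\kappa$. Implied constants may depend on
$k,w,\kappa$ unless we say otherwise. For $s=1,2,3$ put
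\[
Z_3=Z,\quad Z_{s-1}=Z_s^\kappa,\quad y=Z_0,\quad H_s=Z_s^{1/(100k)},\quad
U=\lfloor\lg y\rfloor,\quad W=\prod_{\ell\le w}\ell .
\]
Note that $y\le H_s^{1/10}$. An integer is \emph{rough} if it has no prime
factor $\le y$.

Besides the Brun--Titchmarsh and Siegel--Walfisz theorems, we use Vaughan's
inequality \cite[Chapter 28]{D},
\begin{equation}\label{vaughan}
\sum_{r\le Q}\ \sideset{}{^*}\sum_{\chi\bmod r}\max_{t\le Y}|\psi(t,\chi)|
\ll (Y+Y^{5/6}Q+Y^{1/2}Q^2)(\log QY)^4,
\end{equation}
where the star indicates primitive characters. We also use the fundamental
lemma of the sieve \cite[Fundamental Lemma 6.3]{IK} in the following form.
Suppose nonnegative weights satisfy $\sum_{d\mid b}f(b)=g(d)Y+r_d$, where $g$
is multiplicative and $0\le g(\ell)\le\min(1/2,2/\ell)$. If $\log D/\log y$
exceeds an absolute constant, then
\begin{equation}\label{fundamental}
\Big|\sum_{b\text{ rough}}f(b)-Y\prod_{\ell\le y}(1-g(\ell))\Big|
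\le\frac Y2\prod_{\ell\le y}(1-g(\ell))+\sum_{d\le D}|r_d|.
\end{equation}
In particular, for $Y\ge Z_1$ there are $\asymp Y/\log y$ rough integers in
$(Y,2Y]$, with absolute constants.

For integers $\Delta\ne0$ and $m\ge0$, let
\[
G_m(\Delta)=\exp\Big(m\sum_{\ell\mid\Delta,\ \ell\le\log Z}\frac1\ell\Big).
\]
Mertens' theorem gives $G_m(\Delta)\ll_m(\log\log Z)^m$. Combined with the
identity $\prod_i t_i=1+\sum_i(t_i-1)\prod_{i'<i}t_{i'}$, it also gives
\begin{equation}\label{linear}
G_m(\Delta)\ll_m 1+\sum_{\ell\mid\Delta,\ \ell\le\log Z}\frac{(\log\ell)^m}{\ell}.
\end{equation}

\begin{lem}\label{sieve}
Let $Q_1,\ldots,Q_m$ be distinct integers with $2\le Q_i\le Z^{O(1)}$, and
put $\Delta=\prod_iQ_i\prod_{i<j}(Q_i-Q_j)$. For $Y\ge Z_1$, the number of
rough $b\in(Y,2Y]$ with every $Q_ib+\epsilon$ prime is
\[
\ll\frac{Y\,G_m(\Delta)}{(\log y)(\log Y)^m},
\]
where the implied constant depends only on $m$.
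\end{lem}

\begin{proof}
For each $\ell\le Y$ not dividing $\Delta$, the integer $b$ avoids $m$ nonzero
classes modulo $\ell$. For each $\ell\le y$ it avoids the zero class. Apply
Brun's sieve \cite[Theorem 2.2]{HR}, and note that the sum of $1/\ell$ over
$\ell\mid\Delta$ with $\ell>\log Z$ is $o(1)$.
\end{proof}

Let $\Omega_s$ be the following probability space. Choose $v\in[U]$
uniformly, and then choose $b$ uniformly among the rough integers in
$(2^{v-1}Z_s,2^vZ_s]$. We write $v=v(b)$. Each $b\in\Omega_s$ has probability
$\asymp1/b$. For integers $j$ with $2^{|j|}\le H_s^{1/2}$, let $\cP_s(j)$ be
the set of primes in $(2^{j-1}H_s,2^jH_s]$. These primes exceed $y$.

\begin{defn}
A \emph{row of level $s$} is a triple of integers $(A,u,b)$ with
$1\le A\le H_s^{1/10}$, $2^{|u|}\le H_s^{1/10}$ and $b\in\Omega_s$. We call $A$
its \emph{multiplier}, $u$ its \emph{size} and $b$ its \emph{leading
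variable}. Its \emph{range} is $\cP_s(j)$, where
\[
j=u-\Big\lfloor\frac{v(b)+\lg A}{k}\Big\rfloor .
\]
The row is \emph{good} if $(Wa)^kAb+\epsilon$ is prime for a proportion at
least $\delta/\log Z$ of the primes $a$ in its range. Here $\delta$ is the
constant in Lemma \ref{dense} below.
\end{defn}

The choice of $j$ ensures that, for $a$ in the range of the row,
\begin{equation}\label{rowsize}
(Wa)^kAb\asymp 2^{ku}Z_s^{1.01}.
\end{equation}
It is essential that $\delta$ does not depend on $k$.

\begin{lem}\label{dense}
There is an absolute constant $\delta\in(0,1)$ such that, for each level $s$,
one can declare certain integers $A\le H_s^{1/10}$ \emph{exceptional} so that
the following hold.
\begin{enumerate}
\item[(a)] If $A$ is not exceptional, then for every size $u$ the row
$(A,u,b)$ is good with probability at least $\delta$ over $b\in\Omega_s$.
\item[(b)] Let $g=O(1)$ and $A=f_1^{e_1}\cdots f_g^{e_g}$, where
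$1\le e_i\le k$ and the $f_i$ are independent random positive integers with
$\PP(f_i=f)\ll1/f$. Suppose that always $A\le H_s^{1/10}$. Then $A$ is
exceptional with probability $o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $D=Z_s^{1/50}$, so that $(Wa)^kA\le D$ whenever $a\in\cP_s(j)$. Let
\[
\Psi(r)=\sideset{}{^*}\sum_{\chi\bmod r}\ \sup_{Z_s\le t\le Z_s^2}
\frac{|\psi(t,\chi)|}{t},\qquad
E(Q)=\sum_{d\le D}\frac1{\phi(d)}\sum_{r\mid Qd,\ r>1}\Psi(r).
\]
Call $Q$ \emph{regular} if $E(Q)\le(\log Z)^{-2}$. Declare $A$ exceptional if,
for some $j$, the number $(Wa)^kA$ is irregular for more than half of the
$a\in\cP_s(j)$.

We first prove (b). Fix $j$, choose $a\in\cP_s(j)$ uniformly and
independently of $A$, and put $Q=(Wa)^kA$. The product $af_1\cdots f_g$ is at
most $Z$, and takes a given value $n$ with probability
$\ll\tau_{g+1}(n)(\log Z)/n$, where $\tau_{g+1}$ is the $(g+1)$-fold divisor
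function. If $r\mid Q$, then $r\mid(Waf_1\cdots f_g)^k$. This forces
$af_1\cdots f_g$ to be a multiple of an integer $r'\ge r^{1/k}/W$ depending
only on $r$, $k$ and $W$. Hence
\[
\PP(r\mid Q)\ll\frac{\tau_{g+1}(r')}{r'}(\log Z)^{g+2}
\ll r^{-1/(2k)}(\log Z)^{g+2}.
\]
If $r\mid Qd$, then $r=r_1r_2$ with $r_1\mid Q$ and $r_2\mid d$. Therefore
\begin{align*}
\EE\,E(Q)&\ll(\log Z)^{g+3}\sum_{1<r\le D^2}\Psi(r)
\sum_{r_1r_2=r}\frac{r_1^{-1/(2k)}}{\phi(r_2)}\\
&\ll(\log Z)^{g+3}\sum_{1<r\le D^2}\Psi(r)r^{-1/(3k)}.
\end{align*}
Applying \eqref{vaughan} on dyadic intervals gives
$\sum_{r\le D^2}\Psi(r)\ll(\log Z)^5$. Use this for
$r>(\log Z)^{3k(g+13)}$, and the Siegel--Walfisz theorem for smaller $r$. We
obtain $\EE\,E(Q)\ll(\log Z)^{-5}$, so $Q$ is irregular with probability
$\ll(\log Z)^{-3}$. There are $O(\log Z)$ values of $j$, and (b) follows from
Markov's inequality.

In the proof of (a), all implied constants are absolute. Condition on
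$v(b)=v$, which fixes $j$. Put $Y=2^{v-1}Z_s$ and $\vartheta=WA/\phi(WA)$. Let
$F(b)$ be the proportion of $a\in\cP_s(j)$ with $(Wa)^kAb+\epsilon$ prime.

Suppose $Q=(Wa)^kA$ is regular, and put
$Y'=\psi(2QY+\epsilon)-\psi(QY+\epsilon)\sim QY$. By orthogonality of
characters, for $d\le D$,
\[
\sum_{\substack{Y<b\le2Y\\ d\mid b}}\Lambda(Qb+\epsilon)
=\frac{Y'}{\phi(Qd)}+O\Big(\frac{QY}{\phi(Q)\phi(d)}
\sum_{r\mid Qd,\ r>1}\Psi(r)+(\log Z)^2\Big).
\]
The function $g(d)=\phi(Q)/\phi(Qd)$ is multiplicative, with $g(2)=1/2$ and
$g(\ell)\le1/(\ell-1)$. Since $\kappa$ is small, \eqref{fundamental} shows that
the sum of $\Lambda(Qb+\epsilon)$ over rough $b\in(Y,2Y]$ is
$\gg\vartheta Y/\log y$. Proper prime powers contribute $O(\sqrt{QY})$, which
is negligible. At least half of the $a$ give a regular $Q$, so
\[
\EE F\gg\vartheta/\log Z_s .
\]

Next, let $a\ne a'$, and let $\Delta'$ be the product of the primes $\ell>w$
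dividing $a^k-a'^k$. By Lemma \ref{sieve}, the probability that $b$ gives a
prime for both $a$ and $a'$ is $\ll\vartheta^2G_2(\Delta')/(\log Z_s)^2$. By
the Brun--Titchmarsh theorem, a given $\ell\le\log Z$ divides $a^k-a'^k$ for a
proportion $O(k/\ell)$ of the pairs. So by \eqref{linear} and $w\ge k^2$, the
mean of $G_2(\Delta')$ is
\[
\ll1+k\sum_{\ell>w}\frac{(\log\ell)^2}{\ell^2}\ll1 .
\]
The pairs $a=a'$ contribute at most $1/|\cP_s(j)|$ to $\EE F^2$, which is
negligible. Thus $\EE F^2\ll(\vartheta/\log Z_s)^2$. By the Cauchy--Schwarz
inequality,
\[
\PP\big(F\ge\tfrac12\EE F\big)\ge\frac{(\EE F)^2}{4\,\EE F^2}\gg1 .
\]
As $\EE F\gg1/\log Z$, this proves (a) for a small enough absolute $\delta$.
\end{proof}

\begin{defn}
For fixed $\theta\in(0,1/4]$, a \emph{piece of intensity $\theta$} is a random
squarefree integer $d\le y$, coprime to $W$, taking each value with
probability proportional to $\theta^{\omega(d)}/d$.
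\end{defn}

\begin{lem}\label{pieces}
A piece $d$ of intensity $\theta$ satisfies
\[
\PP(d=n)\ll\frac{\theta^{\omega(n)}}{n(\log Z)^\theta},\qquad
\PP(\ell\mid d)\le\frac\theta\ell,\qquad
\PP\big(\omega(d)<0.99\,\theta\log\log Z\big)=o(1).
\]
\end{lem}

\begin{proof}
Expand $\Pi=\prod_{w<\ell\le y}(1+\theta/\ell)\asymp(\log Z)^\theta$ as a sum
of terms $\theta^{\omega(n)}/n$. Inserting the factor $\log n/\log y$ shows
that the terms with $n>y$ contribute at most
$\Pi\sum_{\ell\le y}\theta\log\ell/(\ell\log y)\le\Pi/2$. So the normalizing
sum is $\asymp(\log Z)^\theta$, which gives the first bound. The second holds
because the set of possible values is closed under taking divisors. The third
probability is
\[
\ll(\log Z)^{-\theta}\,0.99^{-0.99\theta\log\log Z}
\prod_{\ell\le y}\Big(1+\frac{0.99\,\theta}{\ell}\Big),
\]
and this is $o(1)$ because $0.99(1-\log0.99)<1$.
\end{proof}

\section{Dense sets of words}

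This section is purely combinatorial.

\begin{lem}\label{overlap}
Suppose that $n$ events each have probability at least $\eta$, and that
$n\eta\ge m$, where $m\in\NN$. Then some $m$ of them have an intersection of
probability at least $2^{-n}/n$.
\end{lem}

\begin{proof}
If $N$ counts the events that occur, then $m\le\EE N\le m-1+n\PP(N\ge m)$.
Thus $\PP(N\ge m)\ge1/n$, and there are at most $2^n$ ways to choose $m$ events.
\end{proof}

\begin{lem}\label{compact}
Let $\Xi,\Xi'$ be finite probability spaces, let $\cK:\Xi\times\Xi'\to[0,1]$,
and let $0<\eta<1$. The functions $f:\Xi\to[0,1]$ can be colored, with a number
of colors depending only on $\eta$, so that any $f,f'$ of the same color
satisfy
\[
\big\|\EE_\xi\,\cK(\xi,\cdot)(f(\xi)-f'(\xi))\big\|_{L^2(\Xi')}\le\eta .
\]
\end{lem}

\begin{proof}
The squares of the singular values of the operator with kernel $\cK$ have sum
$\EE\cK^2\le1$. So at most $4/\eta^2$ singular values exceed $\eta/2$. The
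inner products of $f$ with the corresponding unit singular vectors lie in
$[-1,1]$. Divide $[-1,1]$ into intervals of length at most $\eta^2/4$, and
color $f$ by the intervals containing these inner products. For $f,f'$ of the
same color, the large singular values contribute at most
$(2/\eta)(\eta^2/4)=\eta/2$ to the norm. The others contribute at most
$(\eta/2)\|f-f'\|_2\le\eta/2$.
\end{proof}

Let
\[
\cE=\{\mathbf e\in\{0,1,2\}^k:e_1+\cdots+e_k=k\}.
\]
For $r=1,2$, let $m_r$ be the number of $\mathbf e\in\cE$ with $e_i=r$; this
does not depend on $i$. Let $\cL$ be a finite alphabet. A \emph{block} is a
list of $m_1$ letters, called \emph{single}, followed by $m_2$ letters, called
\emph{double}. For $z\in\cL^{\cE}$ and $i\in[k]$, let $\pi_i(z)$ be the block
whose single letters are the $z_{\mathbf e}$ with $e_i=1$ and whose double
letters are the $z_{\mathbf e}$ with $e_i=2$, in lexicographic order of
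$\mathbf e$. If $z$ is uniformly random, then so is each $\pi_i(z)$.

\begin{defn}
Fix positive integers $T<M$. A \emph{word} is a sequence of $M$ blocks together
with one further letter, its \emph{tag}. Words $\beta_1,\ldots,\beta_k$ are
\emph{matched} along a set $\cT\subset[M]$ of size $T$ if
\begin{enumerate}
\item[(i)] for each $t\notin\cT$ there is $z_t\in\cL^{\cE}$ such that the $t$th
block of $\beta_i$ is $\pi_i(z_t)$ for every $i$;
\item[(ii)] the following letters are all distinct: the $(M-T)|\cE|$ entries of
these $z_t$ (the \emph{shared} letters), the $kT(m_1+m_2)$ entries of the blocks
in positions $\cT$ (the \emph{private} letters), and the $k$ tags.
\end{enumerate}
\end{defn}

\begin{lem}\label{match}
Given $k$, $R$ and $0<\eta<1$, there are $M,T,L$ with $R\mid T$ and
\begin{equation}\label{fewprivate}
kT(m_1+m_2)\le\tfrac1{100}(M-T)|\cE|
\end{equation}
such that the following holds. If $S_1,\ldots,S_k$ are sets of words over an
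alphabet of size $L$, each of density at least $\eta$, then there are matched
words $\beta_1\in S_1,\ldots,\beta_k\in S_k$.
\end{lem}

\begin{proof}
Let $T$ be the least multiple of $R$ exceeding $2k\sqrt{2M/\eta}$, and take $M$
so large that \eqref{fewprivate} holds. Put
$\gamma=\frac\eta2\binom MT^{-1}$. For a set $\cT$ of $T$ positions, the
\emph{$\cT$-fiber} of a word consists of all words with the same blocks outside
$\cT$. Call $\beta\in S_i$ \emph{robust} if $S_i$ has relative density at least
$\gamma$ in every fiber of $\beta$. The other words of $S_i$ have density at
most $\binom MT\gamma=\eta/2$, so the robust words have density at least
$\eta/2$.

For a sequence of $M$ blocks, let $f_i$ be the least number of blocks that must
be changed to obtain the block sequence of a robust word of $S_i$. Take the
blocks uniformly at random and reveal them one at a time. The resulting
martingale differences of $f_i$ are bounded by 1, so $f_i$ has variance at most
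$M$. Since $\PP(f_i=0)\ge\eta/2$, we get $\EE f_i\le\sqrt{2M/\eta}$.

Now choose $z_1,\ldots,z_M\in\cL^{\cE}$ uniformly and independently. With
probability at least $1/2$,
\[
\sum_{i=1}^kf_i\big(\pi_i(z_1),\ldots,\pi_i(z_M)\big)\le T .
\]
If $L$ is large, all entries of the $z_t$ are distinct with probability greater
than $1/2$. Fix a choice with both properties. There are then a set $\cT$ of
size $T$ and robust words $\beta_i'\in S_i$ which satisfy (i).

Finally, choose $\beta_1,\ldots,\beta_k$ in turn, with $\beta_i\in S_i$ in the
$\cT$-fiber of $\beta_i'$. Only a proportion $O_{k,M}(1/L)$ of this fiber has a
repetition among its new letters, or a new letter that has already been used.
For large $L$ this proportion is less than $\gamma$, so (ii) can be satisfied.
\end{proof}

\section{The lower bound for the first moment}

\subsection{The construction}

With $\delta$ as in Lemma \ref{dense}, define the absolute constants
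\[
K=\lceil4/\delta\rceil,\qquad R=K!,\qquad R'=\lceil4R/\delta^4\rceil .
\]
Assume $k>4R$ and put $J=k+4R$. Take $M,T,L$ from Lemma \ref{match} with
$\eta=\delta/2$. Put $n_0=k$ and $n_r=kTm_r/R$ for $r=1,2$, and let
\begin{equation}\label{intens}
\lambda=\frac{0.99}{(M-T)|\cE|+kT(m_1+m_2)},\qquad
\lambda'=\frac{0.01}{3R(k-1)} .
\end{equation}
An integer $L'$, depending only on $k$, will be chosen in Lemma \ref{plan}.

A \emph{link} is a tuple $\xi=(c_1,\ldots,c_{k-1},b)$ of independent random
variables, where the $c_e$ are pieces of intensity $\lambda'$ and
$b=b(\xi)\in\Omega_1$. Put
\[
C(\xi)=\prod_{e=1}^{k-1}c_e^{\,e},\qquad
\overline C(\xi)=b^{k-1}\prod_{e=1}^{k-1}c_e^{\,k-e}.
\]
Choose all of the following independently:
\begin{itemize}
\item for $l\in[L']$, a piece $d_l$ of intensity $\lambda$ and a uniform
$u'_l\in[U]$;
\item for $h\in[R']$, uniform $u_{h,0},\ldots,u_{h,3}\in[U]$ and links
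$\xi_{h,0},\xi_{h,1},\xi_{h,2}$;
\item $b_1,\ldots,b_K\in\Omega_2$ and $b^*\in\Omega_3$.
\end{itemize}

We use three kinds of rows. For $h\in[R']$, $r\in\{0,1,2\}$, a set
$I\subset[L']$ of size $n_r$ and a link $\xi$, the row of level 1 is
\begin{equation}\label{row1}
\begin{aligned}
&\Big(C(\xi),\ u_{h,0}-\Big\lfloor\frac1R\sum_{l\in I}u'_l\Big\rfloor,\
b(\xi)\Big)&&(r=0),\\
&\Big(C(\xi)\prod_{l\in I}d_l^{\,k-r},\ u_{h,r},\ b(\xi)\Big)&&(r=1,2).
\end{aligned}
\end{equation}
For $h\in[R']$, links $\xi_0,\xi_1,\xi_2$ and $b\in\Omega_2$, the row of level 2
is
\begin{equation}\label{row2}
\big(\overline C(\xi_0)\overline C(\xi_1)\overline C(\xi_2),\ u_{h,3},\ b\big).
\end{equation}
For a word $\beta$ over $[L']$, let $d(\beta)$ be the product of $d_l$ over its
single letters $l$ and of $d_l^2$ over its double letters $l$, with
multiplicity. For $\cH\subset[R']$ of size $R$, put
$u_\cH=\lfloor\frac1k\sum_{h\in\cH}\sum_{r=0}^3u_{h,r}\rfloor$. For
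$0\le t\le K$, the row of level 3 and \emph{type} $t$ is
\begin{equation}\label{row3}
\big(d(\beta)\,b_1\cdots b_t,\ u'_{\mathrm{tag}(\beta)}-u_\cH,\ b^*\big).
\end{equation}
At level $s$, both $A$ and $2^{|u|}$ are bounded by a power of $Z_{s-1}$ whose
exponent depends only on $k$. We fix $\kappa$ so small that these triples are
rows in the sense of Section 2.

\begin{defn}
A \emph{plan} consists of the following non-random data:
\begin{itemize}
\item a set $\cH\subset[R']$ of size $R$;
\item integers $0\le t_0<t_1\le K$, and a map $t:\cH\to\{t_0+1,\ldots,t_1\}$
taking each value exactly $m=R/(t_1-t_0)$ times;
\item words $\beta_1,\ldots,\beta_k$ over $[L']$ and a set $\cT$ along which they
are matched;
\item partitions $(I_{h,1})_{h\in\cH}$ of the private single letters and
$(I_{h,2})_{h\in\cH}$ of the private double letters, with $|I_{h,r}|=n_r$.
\end{itemize}
For every $h\in\cH$, let $I_{h,0}$ be the set of the $k$ tags. The $J$
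\emph{rows of the plan} are:
\begin{itemize}
\item the $3R$ rows \eqref{row1} with $h\in\cH$, $I=I_{h,r}$ and $\xi=\xi_{h,r}$;
\item the $R$ rows \eqref{row2} with $h\in\cH$, $\xi_r=\xi_{h,r}$ and
$b=b_{t(h)}$;
\item the $k$ rows \eqref{row3} with $\beta=\beta_i$, of type $t_0$ for $i\le m$
and of type $t_1$ for $i>m$.
\end{itemize}
\end{defn}

Here $m$ is an integer because $R=K!$. The number of plans is bounded in terms
of $k$. Every plan has the following three properties.

\smallskip
(P1) \emph{Each piece or rough variable that occurs in the product of $Ab$ over
the rows $(A,u,b)$ has total exponent $k$.} For shared letters this is the
definition of $\cE$. A private letter has exponent $r$ at level 3 and $k-r$ at
level 1. For links it follows from the definitions of $C$ and $\overline C$.
The variables $b^*$ and $b_1,\ldots,b_{t_0}$ occur once in each row of level 3.
For $t_0<t\le t_1$, the variable $b_t$ occurs in $k-m$ rows of level 3 and $m$
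rows of level 2.

(P2) \emph{The intensities of the pieces that occur have sum $1$}, by
\eqref{intens}.

(P3) \emph{The sizes of the rows have sum between $0$ and $R+k$}, since
everything cancels except for the rounding.

\smallskip
Call a row \emph{acceptable} if it is good or its multiplier is exceptional. By
Lemma \ref{dense}(a), for every multiplier $A$ and every size $u$,
\begin{equation}\label{accept}
\PP_{b\in\Omega_s}\big((A,u,b)\text{ is acceptable}\big)\ge\delta .
\end{equation}
The next lemma uses no other information about primes.

\begin{lem}\label{plan}
If $L'$ is large enough in terms of $k$, then there is a plan all of whose rows
are acceptable with probability at least $c_1$. Here $c_1>0$ depends only on
$k$, and in particular not on $w$ or $Z$.
\end{lem}

\begin{proof}
In this proof implied constants depend only on $k$. As there are $O(1)$ plans,
it suffices to show that with probability $\gg1$ some plan has all its rows
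acceptable. We expose the random variables in stages. Begin by fixing all
$d_l$, $u'_l$ and $u_{h,r}$ arbitrarily.

\emph{Step 1: the variables $b_1,\ldots,b_K$.} Let $f_{h,r,I}(\xi)$ be the
indicator that the row \eqref{row1} is acceptable. Let
$\cK_h(\xi_0,\xi_1,\xi_2,b)$ be the indicator that the row \eqref{row2} is
acceptable; it is symmetric in the three links. For $\bI=(I_0,I_1,I_2)$ with
$|I_r|=n_r$, put
\[
\Phi_{h,\bI}(b)=\EE_{\xi_0,\xi_1,\xi_2}\,\cK_h(\xi_0,\xi_1,\xi_2,b)
\prod_{r=0}^2f_{h,r,I_r}(\xi_r)\qquad(b\in\Omega_2).
\]
Then $0\le\Phi_{h,\bI}\le1$, and \eqref{accept} gives
$\EE_b\Phi_{h,\bI}(b)\ge\delta^4$.

Choose $\eta>0$ with $144\cdot8^L\eta^2\delta^{-8}=\delta^4/4$. For each $h$,
apply Lemma \ref{compact} to $\cK_h$, viewed as a function of $\xi_0$ and of
$(\xi_1,\xi_2,b)$. For each $r$, color an $n_r$-subset $I$ of $[L']$ by the list
of the colors of $f_{h,r,I}$ for $h\in[R']$. The number of colors does not depend
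on $L'$. So if $L'$ is large enough, three applications of Ramsey's theorem give
a set $\cL\subset[L']$ of size $L$ on which each of the three colorings is
constant.

Let $\bI,\bI'$ be two triples of subsets of $\cL$. Change one component at a
time, using the symmetry of $\cK_h$ and the Cauchy--Schwarz inequality in the
other two links. This gives
\[
\|\Phi_{h,\bI}-\Phi_{h,\bI'}\|_{L^2(\Omega_2)}\le3\eta .
\]
Fix $\bI'$. We have $\Phi_{h,\bI'}(b)\ge\delta^4/2$ with probability at least
$\delta^4/2$. For each of the at most $8^L$ triples $\bI$, the probability that
$|\Phi_{h,\bI}(b)-\Phi_{h,\bI'}(b)|>\delta^4/4$ is at most
$144\eta^2\delta^{-8}$. Hence the set
\[
\mathcal B_h=\{b\in\Omega_2:\Phi_{h,\bI}(b)\ge\delta^4/4
\text{ for every triple $\bI$ in }\cL\}
\]
has probability at least $\delta^4/4$. By Lemma \ref{overlap} there is a set
$\cH$ of size $R$ such that $\bigcap_{h\in\cH}\mathcal B_h$ has probability
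$\gg1$. Thus, with probability $\gg1$, all of $b_1,\ldots,b_K$ lie in this
intersection. Fix such values.

\emph{Step 2: the variable $b^*$.} For $0\le t\le K$, let $S_t(b^*)$ be the set
of words over $\cL$ whose row \eqref{row3} of type $t$ is acceptable. By
\eqref{accept} its density has mean at least $\delta$. So the density is at least
$\delta/2$ with probability at least $\delta/2$. Since $(K+1)\delta/2\ge2$, Lemma
\ref{overlap} gives $t_0<t_1$ such that, with probability $\gg1$, both
$S_{t_0}(b^*)$ and $S_{t_1}(b^*)$ have density at least $\delta/2$.

Fix such a $b^*$ and put $m=R/(t_1-t_0)$. Apply Lemma \ref{match} to $m$ copies
of $S_{t_0}(b^*)$ and $k-m$ copies of $S_{t_1}(b^*)$. Complete $\cH,t_0,t_1$ and
the resulting words to a plan in any way. Its rows of level 3 are acceptable.

\emph{Step 3: the links.} This plan was chosen without exposing the links
$\xi_{h,r}$. Its remaining rows are therefore all acceptable with conditional
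probability
\[
\prod_{h\in\cH}\Phi_{h,(I_{h,0},I_{h,1},I_{h,2})}(b_{t(h)})\ge(\delta^4/4)^R .
\qedhere
\]
\end{proof}

\subsection{The representation function}

We now fix $w=\max(k^2,4/c_1)$ and a plan as in Lemma \ref{plan}. The plan may
depend on $Z$, but this is harmless because there are only $O(1)$ plans.

Number its rows $1,\ldots,J$. Rename the pieces that occur as
$(d_\nu)_{\nu\in\cN}$. Let $\lambda_\nu$ be the intensity of $d_\nu$ and
$e_{\nu i}$ its exponent in row $i$. Let $\bb$ be the tuple of rough variables
that occur, namely $b^*,b_1,\ldots,b_{t_1}$ and the $b(\xi_{h,r})$ with
$h\in\cH$. Attach a prime $a_i$ to row $i$, and put $\ba=(a_1,\ldots,a_J)$. If
row $i$ is $(A,u,b)$, write
\[
p_i=(Wa_i)^kAb+\epsilon=W^kD_iB_i+\epsilon,\qquad
D_i=\prod_{\nu}d_\nu^{\,e_{\nu i}} .
\]
Here $B_i$ is rough, and equals $a_i^k$ times a monomial in $\bb$. The integers
$p_i$ are our candidates for primes. With $d=\prod_\nu d_\nu$, property (P1)
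gives
\begin{equation}\label{power}
\prod_{i=1}^J(p_i-\epsilon)=n^k,\qquad
n=W^Jd\prod_{b\in\bb}b\prod_{i=1}^Ja_i .
\end{equation}
Put $X=(Z_1^{3R}Z_2^RZ_3^k)^{1.01/k}$, a fixed power of $Z$. If each $a_i$ lies
in the range of its row, then \eqref{rowsize} and (P3) give
$X/C_1\le n\le C_1X$ for a constant $C_1$.

Let $\cS$ be the set of all triples $\bn=(d,\bb,\ba)$ such that
\begin{itemize}
\item $d$ is a squarefree product of primes in $(w,y]$;
\item each entry of $\bb$ lies in its space $\Omega_s$;
\item $a_i$ is a prime in $(\frac12H_s^{1/2},H_s^{3/2}]$, where $s$ is the level
of row $i$;
\item $B_1,\ldots,B_J$ are distinct;
\item the integer $n$ in \eqref{power} lies in $[X/C_1,C_1X]$.
\end{itemize}
The integer $n$ determines $d$, and has $O(1)$ prime factors exceeding $y$,
counted with multiplicity. So each $n$ arises from $O(1)$ triples, and
$|\cS|\ll X$.

Given $d$, let $\alpha$ assign to each prime $q\mid d$ an index $\nu\in\cN$,
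independently and with probabilities $\lambda_\nu$. This makes sense by (P2). Let
$d_\nu$ be the product of the primes assigned to $\nu$. Then $\alpha$ determines
the $D_i$, and together with $\bb,\ba$ it determines the $p_i$. Call $\alpha$
\emph{typical} if $\omega(d_\nu)\ge0.99\lambda_\nu\log\log Z$ for all $\nu$.
Define
\[
\rho(\bn)=\PP_\alpha\big(\alpha\text{ is typical and }p_1,\ldots,p_J
\text{ are prime}\big).
\]

\begin{lem}\label{first}
We have $\sum_{\bn\in\cS}\rho(\bn)\gg X(\log Z)^{-J}$.
\end{lem}

\begin{proof}
Return to the random variables of \S4.1. The pieces $d_\nu$ are independent,
because the shared and private letters are distinct. By Lemmas \ref{dense}(b) and
\ref{pieces}, the probability that some row of the plan has an exceptional
multiplier is $o(1)$. So is the probability that
$\omega(d_\nu)<0.99\lambda_\nu\log\log Z$ for some $\nu$. By Lemma \ref{pieces}
and (P2), the probability that $d$ is not squarefree is at most
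$\sum_{\ell>w}\ell^{-2}\le2/w\le c_1/2$. Hence, with probability $\gg1$, all rows
are good, $d$ is squarefree, and $(d_\nu)$ corresponds to a typical assignment.

Now choose each $a_i$ uniformly from the range of its row, independently. Given
$a_1,\ldots,a_{i-1}$, at most $i-1$ values of $a_i$ make $B_i$ equal to an
earlier $B_{i'}$. So if the rows are good, then with probability at least
$(\delta/(2\log Z))^J$ all $p_i$ are prime and the $B_i$ are distinct.
Altogether, with probability $\gg(\log Z)^{-J}$ the outcome $((d_\nu),\bb,\ba)$
gives a triple $\bn\in\cS$ and an assignment counted by $\rho(\bn)$.

We bound the probability of one such outcome. The sizes of the rows involve $J$
independent uniform elements of $[U]$: the $u_{h,r}$ with $h\in\cH$, and the
$u'_l$ with $l$ a tag. The outcome determines the range of each row, and hence
its size. If $u_\cH$ is also given, the sizes of level 3 determine the $u'_l$, and
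the other sizes then determine the $u_{h,r}$. As $0\le u_\cH\le U$, only $O(U)$
of the $U^J$ choices are compatible with the outcome. For each of them, $a_i$ is
chosen with probability $\ll(\log Z)/a_i$. By Lemma \ref{pieces}, (P2) and
$U\asymp\log Z$, the outcome has probability
\[
\ll\frac1{\log Z}\prod_\nu\frac{\lambda_\nu^{\omega(d_\nu)}}{d_\nu}
\cdot\prod_{b\in\bb}\frac1b\cdot U^{1-J}\prod_{i=1}^J\frac{\log Z}{a_i}
\ll\frac1X\prod_\nu\lambda_\nu^{\omega(d_\nu)} .
\]
The last product is the probability of the corresponding assignment $\alpha$.
Summing over outcomes gives $(\log Z)^{-J}\ll X^{-1}\sum_{\bn}\rho(\bn)$.
\end{proof}

\section{The upper bound for the second moment}

We first show that two assignments seldom agree on any set of rows. This step
determines $k_0$.

\begin{lem}\label{entropy}
Suppose $k$ exceeds a suitable absolute constant. Fix $d$, a typical assignment
$\alpha$, and a nonempty set $\cD\subset[J]$. Then, for a random assignment
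$\alpha'$,
\[
\PP_{\alpha'}\big(D_i(\alpha')=D_i(\alpha)\text{ for all }i\in\cD\big)
\le(\log Z)^{-1.02|\cD|}.
\]
\end{lem}

\begin{proof}
Let $\mu_\nu$ be the sum of $\lambda_{\nu'}$ over those $\nu'$ with
$e_{\nu'i}=e_{\nu i}$ for all $i\in\cD$. The probability in question is
\[
\prod_\nu\mu_\nu^{\omega(d_\nu)}\le(\log Z)^{-0.99\Ent(\cD)},\qquad
\Ent(\cD)=\sum_\nu\lambda_\nu\log\frac1{\mu_\nu}.
\]
It suffices to prove that $\Ent(\cD)\ge1.04|\cD|$. Now $\Ent(\cD)$ is the Shannon
entropy of $(e_{\nu i})_{i\in\cD}$ when $\nu$ has distribution $(\lambda_\nu)$.
Conditioning does not increase entropy. So for any partition of $\cN$ into
classes, $\Ent(\cD)$ is at least the weighted sum of the entropies within the
classes.

Suppose $\cD$ contains $g$ rows of level 3. The pieces belonging to shared letters
form a class of weight at least $0.98$, by \eqref{fewprivate} and \eqref{intens}.
Within this class the vector of exponents at level 3 is uniform on $\cE$. Let
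$\gamma_n$ be the central, and largest, coefficient of $(1+z+z^2)^n$. Any $g$
coordinates of a uniform element of $\cE$ take prescribed values with probability
at most $\gamma_{k-g}/\gamma_k$.

The sequence $\gamma_n$ is nondecreasing. By the local central limit theorem it is
asymptotic to a constant times $3^n/\sqrt n$. So there is an absolute $n_*$ with
$\gamma_{n+1}\ge2.95\gamma_n$ for $n\ge n_*$. For large $k$ it follows that
\[
\gamma_k/\gamma_{k-g}\ge2.95^{\min(g,\,k-n_*)}\ge2.9^g\qquad(0\le g\le k).
\]
This class therefore contributes at least $0.98g\log2.9\ge1.04g$.

If $\cD$ also contains a row of level 1 or 2, take as another class the $k-1$
pieces of a link occurring in that row. Their exponents in the row are distinct,
and their total weight is $1/(300R)$. They contribute $\log(k-1)/(300R)$. Since
$R$ is absolute, this exceeds $1.04\cdot4R$ when $k$ is large. As
$|\cD|\le g+4R$, the proof is complete.
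\end{proof}

\begin{lem}\label{second}
For $k$ as in Lemma \ref{entropy}, we have
$\sum_{\bn\in\cS}\rho(\bn)^2\ll X(\log Z)^{-2J}$.
\end{lem}

\begin{proof}
Fix $d\le C_1X$ and two assignments $\alpha,\alpha'$. Write $D_i,p_i$ and
$D_i',p_i'$ for the corresponding numbers, and put
\[
\cD=\{i:D_i=D_i'\},\qquad \Delta_0=Wd\prod_{i\notin\cD}(D_i-D_i').
\]
Let $N$ be the number of $(\bb,\ba)$ such that $(d,\bb,\ba)\in\cS$ and all
$p_i,p_i'$ are prime. We claim that
\begin{equation}\label{paircount}
N\ll\frac Xd\,(\log Z)^{-1-2J+|\cD|}\,G_{2J}(\Delta_0).
\end{equation}

For an entry $b$ of $\bb$, consider the $p_i,p_i'$ from the rows whose leading
variable is $b$. Each has the form $Qb+\epsilon$, where $Q$ depends only on $D_i$
or $D_i'$, on $a_i$, and on rough variables of lower level. Different rows give
different $Q$, because the $B_i$ are distinct. Row $i$ gives one value of $Q$ if
$i\in\cD$, and two otherwise. Let $m(b)$ be the number of values of $Q$, possibly
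zero. Then $\sum_bm(b)=2J-|\cD|$. In each sum below we keep the condition that
these values are distinct.

Since $n\asymp X$, we may bound $N$ by $O(X/d)$ times the sum of
$1/(\prod b\prod a_i)$ over the tuples counted. Sum first over $b^*$, which the
condition $n\asymp X$ confines to $O(1)$ dyadic intervals. With $m=m(b^*)$, Lemma
\ref{sieve} bounds this sum by
\[
\ll(\log Z)^{-1-m}G_m(\Delta_0)G_m(\Delta_1),
\]
where $\Delta_1$ is the product of the primes $\ell\le\log Z$ which divide the
integer $\Delta$ of that lemma but do not divide $\Delta_0$.

Such an $\ell$ divides no $B_i$, since $\log Z<y$. It therefore divides neither
any $Q$ nor the difference of two values from the same row. So it divides $Q-Q'$
for values from two different rows $i,i'$. When the other variables are fixed,
this puts $a_i$ in at most $k$ residue classes modulo $\ell$. By the
Brun--Titchmarsh theorem the sum of $1/a_i$ over these classes is $O(1/\ell)$,
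while the unrestricted sum is $O(1)$. Summing over the $a_i$ of the rows led by
$b^*$ and using \eqref{linear}, we get
\[
\sum\frac{G_m(\Delta_1)}{\prod a_i}\ll1+\sum_\ell\frac{(\log\ell)^m}{\ell^2}\ll1 .
\]
Thus $b^*$ and these $a_i$ contribute $\ll(\log Z)^{-1-m}G_m(\Delta_0)$, uniformly
in the remaining variables. They do not occur in the remaining rows.

Treat each entry $b$ of level 2 in the same way, and then each entry of level 1.
Each ranges over $U\ll\log Z$ dyadic intervals. Together with the $a_i$ of the
rows that it leads, it contributes $\ll(\log Z)^{-m(b)}G_{m(b)}(\Delta_0)$.
Multiplying these bounds proves \eqref{paircount}.

Now let $d$ be random, each prime $q\in(w,y]$ dividing it independently with
probability $1/(q+1)$. Each squarefree product $d$ of such primes has probability
$\gg1/(d\log Z)$. Given $d$, choose $\alpha,\alpha'$ independently. By
\eqref{paircount},
\begin{equation}\label{expect}
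\sum_{\bn\in\cS}\rho(\bn)^2\ll\frac X{(\log Z)^{2J}}\,
\EE\Big[\mathbf 1_{\alpha\text{ typical}}\,(\log Z)^{|\cD|}G_{2J}(\Delta_0)\Big].
\end{equation}
By Lemma \ref{entropy} and the bound $G_{2J}(\Delta_0)\ll(\log\log Z)^{2J}$, the
event $\cD\ne\emptyset$ contributes $o(1)$ to the expectation.

It remains to show that $\EE\,G_{2J}(\Delta_0)\ll1$. Let $w<\ell\le\log Z$. We have
$\PP(\ell\mid d)<1/\ell$. For a character $\chi$ modulo $\ell$, independence gives
\[
\EE\big[\chi(D_i)\overline{\chi(D_i')}\ \big|\ \ell\nmid d\big]
=\prod_{\substack{w<q\le y\\ q\ne\ell}}
\Big(1-\frac{1-|\sum_\nu\lambda_\nu\chi(q)^{e_{\nu i}}|^2}{q+1}\Big).
\]
In every row some piece has exponent 0 and some piece has exponent 1. Hence
\[
1-\Big|\sum_\nu\lambda_\nu\chi(q)^{e_{\nu i}}\Big|^2
=\sum_{\nu,\nu'}\lambda_\nu\lambda_{\nu'}
\big(1-\Re\,\chi(q)^{e_{\nu i}-e_{\nu'i}}\big)\gg1-\Re\,\chi(q).
\]
If $\chi$ is nonprincipal, the Siegel--Walfisz theorem gives
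\[
\sum_{\exp(\sqrt{\log Z})<q\le y}\frac{1-\Re\,\chi(q)}{q+1}
=\tfrac12\log\log Z+O(1).
\]
So the product is $\ll(\log Z)^{-c_2}$ for some $c_2=c_2(k)>0$. Orthogonality of
characters, applied to each of the $J$ rows, now gives
\[
\PP(\ell\mid\Delta_0)\ll\frac1\ell+(\log Z)^{-c_2}.
\]
By \eqref{linear},
\[
\EE\,G_{2J}(\Delta_0)\ll1+\sum_{\ell\le\log Z}\frac{(\log\ell)^{2J}}\ell
\Big(\frac1\ell+(\log Z)^{-c_2}\Big)\ll1 .
\]
The expectation in \eqref{expect} is therefore bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reps}]
Take $k_0>4R$ large enough for Lemma \ref{entropy}. Given a large $x$, choose $Z$
so that $C_1X=x$. Let $\cS'$ be the set of $\bn\in\cS$ with
$\rho(\bn)\ge c_3(\log Z)^{-J}$. Since $|\cS|\ll X$, Lemma \ref{first} shows that
\[
\sum_{\bn\in\cS'}\rho(\bn)\gg X(\log Z)^{-J}
\]
if $c_3=c_3(k)>0$ is small enough. By Lemma \ref{second} and the Cauchy--Schwarz
inequality, $|\cS'|\gg X$. These triples give $\gg x$ distinct integers $n\le x$.

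Fix $\bn\in\cS'$. By Lemma \ref{entropy} with $\cD=[J]$, a tuple
$(D_1,\ldots,D_J)$ coming from a typical assignment has probability at most
$(\log Z)^{-1.02J}$. So at least $c_3(\log Z)^{J/50}$ different tuples make
$p_1,\ldots,p_J$ all prime. As $J>k$ and $\log Z\asymp\log x$, this number exceeds
$(\log x)^{k/50}$ for large $x$.

The largest rough divisors of the numbers $p_i-\epsilon$ are the fixed, distinct
integers $B_i$. Hence the $p_i$ are distinct, and different tuples give different
sets of primes. Each $p_i$ exceeds $Z_1$, which is at least a fixed positive power
of $x$. The identity \eqref{power} completes the proof.
\end{proof}

\end{document}
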